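\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Discrete Painlev\'e equations on a bi-lattice: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smet and Van Assche found discrete Painlev\'e systems for the recurrence coefficients of generalized Charlier
and Meixner polynomials on $\mathbb{N}$, on $\mathbb{N}+1-\beta$ and on the union of these lattices.
We prove all six of their theorems by one short argument. An explicit structure relation gives an identity between two
polynomials of degree at most three, and each non-linear equation is a value or a coefficient of this identity.
\end{abstract}

\begin{description}
  \item[Mathematics Subject Classification] 33C47, 42C05, 34M55.
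  \item[Keywords] Bi-lattice, Pearson equation, structure relation, discrete Painlev\'e equations.
\end{description}

\section{Introduction}
The Charlier and Meixner polynomials are orthogonal on $\mathbb{N}=\{0,1,2,\ldots\}$ for weights that obey a Pearson equation
\begin{equation} \label{eq:pearson}
   \theta(x)w(x)=\sigma(x)w(x-1),
\end{equation}
in which $\theta(x)=x$ and $\sigma$ has degree at most one. The monic polynomials satisfy
\begin{equation} \label{eq:rec}
   xP_n(x)=P_{n+1}(x)+b_nP_n(x)+a_n^2P_{n-1}(x), \qquad P_0=1,\quad P_{-1}=0,\quad a_0=0,
\end{equation}
with explicit coefficients. For the Charlier weight $a^k/k!$, for example, $a_n^2=na$ and $b_n=n+a$ \cite[Chapter VI]{Chihara}.
The same $a_n$ and $b_n$ occur in the recurrence relation of the orthonormal polynomials.

The quadratic $\theta(x)=x(x+\beta-1)$ leads to the generalized Charlier and Meixner weights. Each of its zeros is the first
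point of a lattice, so these weights can be placed on $\mathbb{N}$, on $\mathbb{N}+1-\beta$, or on the bi-lattice
$\mathbb{N}\cup(\mathbb{N}+1-\beta)$. Smet and Van Assche \cite[Theorems 2.1--2.3 and 3.1--3.3]{SVA} proved that, for each
weight, $a_n^2$ and $b_n$ satisfy one non-linear system in all three settings, and that only $b_0$ depends on the setting.
They then recognized the two systems as limits of discrete Painlev\'e equations. The case $\beta=1$ goes back to \cite{VAF,BFV},
and the place of the Meixner system in Sakai's classification is determined in \cite{DFS}.

The two weights are treated separately in \cite{SVA}. For the Charlier weight, a structure relation with an unknown coefficient
is made compatible with \eqref{eq:rec}, the resulting equations are summed over $n$, and the constants of summation are found
from the moments. For the Meixner weight, ladder operators give six equations involving four auxiliary sequences, which are reduced by
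repeated summation and elimination. Filipuk and Van Assche \cite{FVA} follow the second route for hypergeometric weights, which have both
weights as limits. Fern\'andez-Irisarri and Ma\~nas \cite{FM} rederive the Charlier system from the Cholesky factorization of the moment matrix,
and Hounkonnou \cite{H} obtains its case $\beta=1$ by summing Laguerre--Freud equations.

Our proof treats both weights and all three settings at once. It has no auxiliary unknowns, and no equation is summed over $n$.
The idea behind it is old: two consecutive polynomials satisfy a $2\times2$ system, and the determinant of this system yields equations for the
recurrence coefficients. This is Laguerre's method, as developed by Magnus \cite{Magnus} (see Witte \cite{Witte} for lattices).
Evaluating the determinant at zeros of the matrix entries is also a familiar device. Closest to our setting,
Borodin and Boyarchenko \cite[\S 3]{BB} construct such a system for weights satisfying \eqref{eq:pearson}, using Cauchy transforms and a discrete
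Riemann--Hilbert problem. What we add is that here the system can be written down in terms of $a_n^2$ and $b_n$
and checked by one use of orthogonality, and that its determinant is forced by divisibility. Only polynomials are needed.

Section 2 contains these two steps, Lemmas \ref{lem:struc} and \ref{lem:id}. We read off the Charlier system in Section 3 and the
Meixner system in Section 4, together with their initial values. The only outside result we use is the three-term recurrence relation \eqref{eq:rec},
with $a_n^2>0$ for $n\geq1$, for a positive measure with infinite support and finite moments \cite[Chapter I]{Chihara}.

\section{The Pearson equation on a bi-lattice}
\subsection{The weights and the lattices}
Let $a>0$ and $\theta(x)=x(x+\beta-1)$. The generalized Charlier weight and the generalized Meixner weight satisfy \eqref{eq:pearson} with the following $\sigma$,
whose slope we call $\kappa$:
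\begin{align}
  w(x)&=\frac{a^x}{\Gamma(x+1)\Gamma(x+\beta)}, & \sigma(x)&=a, & \kappa&=0, \label{eq:wC}\\
  w(x)&=\frac{\Gamma(x+\gamma)\,a^x}{\Gamma(x+1)\Gamma(x+\beta)}, & \sigma(x)&=a(x+\gamma-1), & \kappa&=a. \label{eq:wM}
\end{align}
These differ from the weights in \cite{SVA} by a constant factor, which does not affect the monic polynomials.
For $c_1,c_2\geq0$, not both zero, put
\begin{equation} \label{eq:L}
   L[f]=c_1\sum_{k=0}^\infty f(k)w(k)+c_2\sum_{k=0}^\infty f(k+1-\beta)w(k+1-\beta).
\end{equation}
A term with coefficient zero is omitted, here and below. To have positive weights we assume throughout that
\begin{itemize}
  \item if $c_1>0$, then $\beta>0$, and in the Meixner case $\gamma>0$;
  \item if $c_2>0$, then $\beta<2$, and in the Meixner case $\gamma>\beta-1$.
\end{itemize}
Thus $c_2=0$ gives the lattice $\mathbb{N}$, $c_1=0$ gives $\mathbb{N}+1-\beta$, and $c_1,c_2>0$ gives the bi-lattice with parameter $t=c_2/c_1$.
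All moments are finite, because $\sigma(x)/\theta(x)\to0$ as $x\to\infty$.
From now on $P_n$ is the monic orthogonal polynomial of degree $n$ for $L$, and $a_n^2,b_n$ are the coefficients in \eqref{eq:rec}.

Since $\theta(0)=\theta(1-\beta)=0$, both sums in $L[\theta g]$ start at $k=1$. Using \eqref{eq:pearson} and shifting $k$ by one, we get
\begin{equation} \label{eq:shift}
   L[\theta(x)g(x)]=L[\sigma(x+1)g(x+1)]
\end{equation}
for every polynomial $g$. The lattices will not appear again until we compute $b_0$.

\subsection{A structure relation}
Define two polynomials of degree at most one by
\begin{equation} \label{eq:AB}
   A_n(x)=x+b_n-n+\beta-1-\kappa, \qquad B_n(x)=\sigma(x)+\kappa n-a_n^2 .
\end{equation}

\begin{lemma} \label{lem:struc}
For $n\geq0$,
\begin{equation} \label{eq:struc}
   \theta(x)P_n(x-1)=A_n(x)P_{n+1}(x)+B_{n+1}(x)P_n(x).
\end{equation}
\end{lemma}

\begin{proof}
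Let $R$ be the left side minus the right side. If $P_n(x)=x^n+sx^{n-1}+\cdots$, then $P_{n+1}(x)=x^{n+1}+(s-b_n)x^n+\cdots$ by \eqref{eq:rec}.
Both sides of \eqref{eq:struc} therefore begin with $x^{n+2}+(s-n+\beta-1)x^{n+1}$, and $\deg R\leq n$.

Let $f$ be any polynomial of degree at most $n$. Orthogonality and \eqref{eq:rec} give
$L[fA_nP_{n+1}]=L[f\,xP_{n+1}]=a_{n+1}^2L[fP_n]$. Together with \eqref{eq:shift} for $g(x)=f(x)P_n(x-1)$, this shows that
\[
   L[fR]=L\Bigl[\bigl\{\sigma(x+1)f(x+1)-\sigma(x)f(x)-\kappa(n+1)f(x)\bigr\}P_n(x)\Bigr].
\]
The terms in $x^{n+1}$ and $x^n$ cancel inside the braces, so $L[fR]=0$. Taking $f=R$ gives $R=0$.
\end{proof}

\subsection{A polynomial identity}

\begin{lemma} \label{lem:id}
For $n\geq0$, with the last term absent when $n=0$,
\begin{equation} \label{eq:id}
   \sigma\theta=B_nB_{n+1}+(x-b_n)A_nB_n+a_n^2A_nA_{n-1}.
\end{equation}
\end{lemma}

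\begin{proof}
For $n=0$ this is \eqref{eq:struc} multiplied by $B_0=\sigma$. For $n\geq1$, write \eqref{eq:struc} for $n$ and for $n-1$, and
remove $P_{n+1}$ with \eqref{eq:rec}:
\[
   \theta(x)\begin{pmatrix}P_n(x-1)\\ P_{n-1}(x-1)\end{pmatrix}
   =\begin{pmatrix}(x-b_n)A_n+B_{n+1} & -a_n^2A_n\\ A_{n-1} & B_n\end{pmatrix}
    \begin{pmatrix}P_n(x)\\ P_{n-1}(x)\end{pmatrix}.
\]
The determinant $D$ of the matrix is the right side of \eqref{eq:id}. Multiplying by the adjugate matrix shows that $\theta$ divides
$DP_n$ and $DP_{n-1}$. Now $P_n$ and $P_{n-1}$ are coprime, since by \eqref{eq:rec} a common zero would be a zero of $P_0=1$.
Hence $\theta$ divides $D$.

By \eqref{eq:AB}, the upper left entry is $\theta-nx$ plus a constant. So, as $x\to\infty$,
\[
   D=(\theta-nx)(\sigma+\kappa n-a_n^2)+a_n^2x^2+\mathcal{O}(x)=\sigma\theta+\mathcal{O}(x).
\]
Thus $D-\sigma\theta$ has degree at most one and is divisible by the quadratic $\theta$, so it is zero.
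\end{proof}

At a zero of $A_n$ only the first term on the right of \eqref{eq:id} remains, and at a zero of $B_n$ only the last.
This is where the factorized form of the equations below comes from.

\section{The generalized Charlier weight}
We write $I_\nu(z)=\sum_{k\geq0}(z/2)^{2k+\nu}/(k!\,\Gamma(k+\nu+1))$ for the modified Bessel function.
The cases $c_2=0$, $c_1=0$ and $c_1,c_2>0$ of the next result are Theorems 2.1, 2.2 and 2.3 of \cite{SVA}.

\begin{theorem} \label{thm:C}
For the weight \eqref{eq:wC} and the functional \eqref{eq:L},
\begin{align}
   (a_{n+1}^2-a)(a_n^2-a)&=a(b_n-n)(b_n-n+\beta-1), & n&\geq0, \label{eq:C1}\\
   b_n+b_{n-1}-n+\beta&=\frac{an}{a_n^2}, & n&\geq1. \label{eq:C2}
\end{align}
The initial values are $a_0^2=0$ and
\[
   b_0=\sqrt{a}\,\frac{c_1I_\beta(2\sqrt{a})+c_2I_{-\beta}(2\sqrt{a})}{c_1I_{\beta-1}(2\sqrt{a})+c_2I_{1-\beta}(2\sqrt{a})}.
\]
\end{theorem}

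\begin{proof}
Here $A_n=x+b_n-n+\beta-1$, $B_n=a-a_n^2$ and $\sigma\theta=ax(x+\beta-1)$.
At the zero $x=n-b_n+1-\beta$ of $A_n$, identity \eqref{eq:id} is \eqref{eq:C1}.
For $n\geq 1$ the coefficient of $x$ in \eqref{eq:id} gives
\[
   a(\beta-1)=(a-a_n^2)(\beta-1-n)+a_n^2(b_n+b_{n-1}-2n+2\beta-1),
\]
which is \eqref{eq:C2}. Finally $b_0=L[x]/L[1]$, and the series for $I_\nu$ gives
\begin{align*}
   L[1]&=a^{(1-\beta)/2}\bigl(c_1I_{\beta-1}(2\sqrt{a})+c_2I_{1-\beta}(2\sqrt{a})\bigr),\\
   L[x]&=a^{(2-\beta)/2}\bigl(c_1I_{\beta}(2\sqrt{a})+c_2I_{-\beta}(2\sqrt{a})\bigr). \qedhere
\end{align*}
\end{proof}

\section{The generalized Meixner weight}
For $p>0$ let
\[
   F(p,q)=\sum_{k=0}^\infty\frac{\Gamma(p+k)}{\Gamma(q+k)}\frac{a^k}{k!}=\frac{\Gamma(p)}{\Gamma(q)}M(p,q,a),
\]
where $M={}_1F_1$ is the confluent hypergeometric function. For $q=0$ the series is the definition.
The cases $c_2=0$, $c_1=0$ and $c_1,c_2>0$ of the next result are Theorems 3.1, 3.2 and 3.3 of \cite{SVA}.

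\begin{theorem} \label{thm:M}
For the weight \eqref{eq:wM} with $\gamma\neq1$ and the functional \eqref{eq:L}, define $u_n$ and $v_n$ by
\[
   a_n^2=na-(\gamma-1)u_n, \qquad b_n=n+\gamma-\beta+a-\frac{\gamma-1}{a}\,v_n .
\]
Then, for $n\geq0$ and $n\geq1$ respectively,
\begin{align}
   (u_n+v_n)(u_{n+1}+v_n)&=\frac{\gamma-1}{a^2}\,v_n(v_n-a)\Bigl(v_n-a\frac{\gamma-\beta}{\gamma-1}\Bigr), \label{eq:M1}\\
   (u_n+v_n)(u_n+v_{n-1})&=\frac{u_n}{u_n-\frac{an}{\gamma-1}}\,(u_n+a)\Bigl(u_n+a\frac{\gamma-\beta}{\gamma-1}\Bigr). \label{eq:M2}
\end{align}
The initial values are $a_0=0$ and
\begin{equation} \label{eq:Mb0}
   b_0=\frac{c_1\,aF(\gamma+1,\beta+1)+c_2\,a^{1-\beta}F(\gamma-\beta+1,1-\beta)}
            {c_1F(\gamma,\beta)+c_2\,a^{1-\beta}F(\gamma-\beta+1,2-\beta)}.
\end{equation}
\end{theorem}

\begin{proof}
Put $U_n=na-a_n^2$, $V_n=n+\gamma-\beta+a-b_n$ and $y=x+\gamma-1$. Then
\[
   A_n=y-V_n, \qquad B_n=ay+U_n, \qquad \sigma\theta=ay(y-\gamma+1)(y-\gamma+\beta).
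\]
Evaluate \eqref{eq:id} at the zero $y=V_n$ of $A_n$ and, for $n\geq1$, at the zero $y=-U_n/a$ of $B_n$:
\begin{align}
   (U_n+aV_n)(U_{n+1}+aV_n)&=aV_n(V_n-\gamma+1)(V_n-\gamma+\beta), \label{eq:UV1}\\
   -a_n^2(U_n+aV_n)(U_n+aV_{n-1})&=U_n\bigl(U_n+a(\gamma-1)\bigr)\bigl(U_n+a(\gamma-\beta)\bigr). \label{eq:UV2}
\end{align}
Since $U_n=(\gamma-1)u_n$, $aV_n=(\gamma-1)v_n$ and $-a_n^2=(\gamma-1)u_n-an$, which is non-zero for $n\geq1$,
these are \eqref{eq:M1} and \eqref{eq:M2}. By \eqref{eq:L} and $z/\Gamma(z+1)=1/\Gamma(z)$, the numerator and the denominator of \eqref{eq:Mb0} are $L[x]$ and $L[1]$.
\end{proof}

On the single lattices $\mathbb{N}$ and $\mathbb{N}+1-\beta$, formula \eqref{eq:Mb0} reduces to
\[
   b_0=\frac{\gamma a}{\beta}\,\frac{M(\gamma+1,\beta+1,a)}{M(\gamma,\beta,a)} \qquad\text{and}\qquad
   b_0=(1-\beta)\frac{M(\gamma-\beta+1,1-\beta,a)}{M(\gamma-\beta+1,2-\beta,a)},
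\]
the second being read as a limit when $\beta=1$. On the bi-lattice, multiplying the numerator and the denominator by $\Gamma(\beta)/(c_1\Gamma(\gamma))$ gives the
form of $b_0$ in \cite[Theorem 3.3]{SVA}.

\section{Concluding remarks}
The condition $\gamma\neq1$ in Theorem \ref{thm:M} is needed only to define $u_n$ and $v_n$. Equations \eqref{eq:Mb0}--\eqref{eq:UV2}
also hold for $\gamma=1$, and no separate argument is required when $\beta=1$ or $\beta=\gamma$.

Positivity is not essential either. In Lemma \ref{lem:struc} we showed that $L[fR]=0$ for all $f$ of degree at most $n$, and this forces $R=0$ as soon as
the Hankel determinants of $L$ are non-zero. Lemma \ref{lem:id} uses only $a_k^2\neq0$ for $k\geq1$. Hence \eqref{eq:C1}--\eqref{eq:C2} and
\eqref{eq:UV1}--\eqref{eq:UV2} hold for every linear functional with non-zero Hankel determinants that satisfies \eqref{eq:shift} with the corresponding $\sigma$,
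for complex $a\neq0$, $\beta$ and $\gamma$.

The proof also explains the role of the two lattices. At their first points $\xi=0$ and $\xi=1-\beta$, relation \eqref{eq:struc} says that
$P_{n+1}(\xi)/P_n(\xi)=-B_{n+1}(\xi)/A_n(\xi)$, provided the denominators do not vanish. Inserting these ratios in \eqref{eq:rec} gives $D(\xi)=0$.
For $\beta\neq1$, the discrete Painlev\'e system thus expresses the three-term recurrence relation at these two points.

\end{document}
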